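\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Main Theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\AP}{\mathbf{AP}}
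\newcommand{\e}{\varepsilon}
\newcommand{\av}{\frac{1}{N}\sum_{n=1}^N}

\begin{document}

\title[Strongly stationary systems]{A Short Proof of the Structure
Theorem for Strongly Stationary Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{headings}

\begin{abstract}
Frantzikinakis showed that strongly stationary systems are made of
Bernoulli systems and rotations on nilmanifolds. We give a short proof,
based on a mean ergodic theorem for the dilations of the time parameter.
It needs neither distal factors nor the limit formula for progressions
on nilmanifolds, and it includes a proof of Jenvey's theorem on
eigenvalues. An example shows that the function through which the
nilmanifold is observed cannot be left out of the classification of
extremal systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background.}
Furstenberg's proof of Szemer\'edi's theorem (\cite{Fu2}) rests on the
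behavior of the integrals
$$
\int f_0\ T^nf_1\ \cdots\ T^{kn}f_k\,d\mu .
$$
In their work on the density Hales--Jewett theorem, Furstenberg and
Katznelson (\cite{FK}) singled out the systems in which these integrals
do not depend on $n$ when the $f_i$ come from a suitable generating
algebra. They called such systems strongly stationary and showed that
multiple recurrence need only be checked for them. The ergodic ones were
determined in \cite{Je}:

\begin{theorem}[{\bf Jenvey}]\label{T:jenvey}
If a strongly stationary system is ergodic, then it is isomorphic to a
Bernoulli system.
\end{theorem}

Without ergodicity there are further examples, the simplest being the map
$(\alpha,\beta)\mapsto(\alpha,\beta+\alpha)$ of $\T^2$. The general
answer is due to Frantzikinakis (\cite{Fr}), and our purpose is to give
a simpler proof of it (Theorems \ref{T:components} and \ref{T:main}):

\begin{Main Theorem}
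Let $\bX$ be a strongly stationary system.

(i) Almost every ergodic component of $\bX$ is isomorphic to
$\bB\times\bW$ for some Bernoulli system $\bB$ and some totally ergodic
pro-nilsystem $\bW$.

(ii) If $\bX$ is extremal, then it is isomorphic to
$\bB\times\AP(\bW,\phi)$, where $\bB$ is a Bernoulli system and
$\AP(\bW,\phi)$ is the strongly stationary system associated to a
totally ergodic pro-nilsystem $\bW$ and a generating function $\phi$
(Definition \ref{D:AP}).
\end{Main Theorem}

One point in (ii) needs care. The system $\AP(\bW,\phi)$ is obtained by
averaging the process $(\phi(R^iz))_{i\in\Z}$, where $R$ is the
transformation of $\bW$, along arithmetic progressions. This is the
construction in Section 6.4 of \cite{Fr}. It is introduced there for
injective $\phi$, although the answer given in example (iii) of that
section is the one obtained from a noninjective $\phi$. If $\phi$ is
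required to be injective then (ii) is false, as we prove in Proposition
\ref{P:example}. So we prove (ii) with $\phi$ as part of the data. Part
(i) is exactly as in \cite{Fr}.

The proof in \cite{Fr} first shows that $\bX$ is relatively Bernoulli
over its distal factor. This takes Furstenberg's structure theory for
nonergodic systems and the invariance of the distal factor under
dilations. The distal factor is then identified with the characteristic
factor. Total ergodicity comes from Jenvey's analysis of eigenvalues, a
long van der Corput argument that \cite{Fr} only outlines, and part (ii)
uses Ziegler's limit formula (\cite{Zi1}). Later, Frantzikinakis and
Host (\cite{FH}) obtained a product decomposition for systems of
arithmetic progressions by working with groups of progressions on
nilmanifolds. For a strongly stationary system this gives the splitting
in (i) for an extension. Their exclusion of irrational eigenvalues again
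follows Jenvey.

We keep two general theorems that \cite{Fr} also uses, the Host--Kra
theorem and Thouvenot's relative isomorphism theorem, along with basic
facts about orbits in nilsystems. The steps listed above are replaced by
one observation. Approximating functions $f_i$ by functions on a
nilsystem approximates the products $\prod_i T^{in}f_i$ \emph{uniformly
in $n$}, and on a nilsystem the arithmetic of $n$ stops mattering once
$n$ is divisible enough. Strong stationarity carries this information
from $n=j!$ back to $n=1$. Used once, this gives an ergodic theorem for
the dilations (Theorem \ref{T:ergodic}), after which the splitting is a
formal computation. Used again, it excludes all eigenvalues other than
$1$ (Theorem \ref{T:spectrum}).

Several ideas are borrowed. The dilation maps come from \cite{Je}.
Reaching Thouvenot's theorem through conditional independence, and
recovering an extremal system by averaging one ergodic component, come
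from \cite{Fr}. Factors generated by limits of multiple averages appear
in \cite{Fr} and \cite{Zi2}. Passing to very divisible steps to remove
the rational spectrum of a nilsystem underlies the partial strong
stationarity of \cite{FH}. Fr\k{a}czyk and Machado (\cite{FM}) use a
related uniform approximation by nilfactors to classify random subsets
of $\Z^d$, $d\geq3$, that are invariant under special affine maps.

\subsection{Format of the paper.}
Section 2 states the results that we quote. Section 3 contains the
definitions and the ergodic theorem for dilations. In Section 4 we
construct the pro-nilsystem factor, exclude eigenvalues, and prove part
(i). In Section 5 we prove part (ii) and give the example.

\section{Preliminaries}

\subsection{Measure preserving systems.}\label{SS:mps}
A \emph{system} $\bX=(X,\mu,T)$ is an invertible measure preserving
transformation of a standard probability space. We write $Tf=f\circ T$,
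and we identify a factor with its invariant $\sigma$-algebra. A function
$\xi$ is \emph{generating} if the functions $\xi\circ T^i$, $i\in\Z$,
generate the $\sigma$-algebra of $X$ up to null sets. Bernoulli systems
may be trivial or have infinite entropy.

We denote by $\I$ the $\sigma$-algebra of $T$-invariant sets, by
$\mu=\int\mu_t\,d\lambda(t)$ the ergodic decomposition, and by $\bX_t$
the system $(X,\mu_t,T)$. Functions are always given by Borel
representatives, and we use the following facts without comment. An
identity that holds $\mu$-a.e. holds $\mu_t$-a.e. for a.e. $t$. A
uniformly bounded sequence that converges in $L^2(\mu_t)$ for a.e. $t$
converges in $L^2(\mu)$, by dominated convergence. Passing to an a.e.
convergent subsequence shows that the two limits agree $\mu_t$-a.e. for
a.e. $t$.

\subsection{Nilsystems.}
A \emph{nilsystem} is a left translation $R$ on $G/\Gamma$ with its Haar
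measure, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete
cocompact subgroup. A \emph{pro-nilsystem} is an ergodic system generated
by an increasing sequence of factors isomorphic to nilsystems; their
orders may be unbounded. Pro-nilsystems have zero entropy. For the next
statement see \cite{Pa}, \cite{Le}, or Chapter 11 of \cite{HK2}.

\begin{theorem}[{\bf Parry, Leibman}]\label{T:nil}
(a) Every orbit closure in a nilsystem is topologically isomorphic to a
uniquely ergodic nilsystem.

(b) An ergodic nilsystem has finitely many connected components, say
$q$. If $r\in q\N$, then $R^r$ preserves each component and is uniquely
ergodic on it.

(c) The eigenvalues of an ergodic nilsystem form a finitely generated
group, which is nontrivial unless the system is a point.
\end{theorem}

\begin{theorem}[{\bf Host and Kra, Ziegler}]\label{T:HK}
Every ergodic system has a factor $\cZ$, which is a pro-nilsystem, with
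the following property. For distinct nonzero integers $a_1,\ldots,a_k$
and bounded functions $f_1,\ldots,f_k$, the averages
$$
\av T^{a_1n}f_1\ \cdots\ T^{a_kn}f_k
$$
converge in $L^2$, and the limit does not change if each $f_i$ is
replaced by $\E(f_i|\cZ)$. In particular the limit is $\cZ$-measurable.
\end{theorem}

This is proved in \cite{HK1} and \cite{Zi2}. The factor $\cZ$ is the
join of the characteristic factors of all orders; see Appendix A of
\cite{FH}. We write $\cZ_t$ for this factor of $\bX_t$.

\subsection{Relative Bernoulli extensions.}
Let $I=[0,1]$ and let $\cP_j$ be its partition into $2^j$ dyadic
intervals. For $\xi\colon X\to I$ and a factor $\Y$ put
$H_\mu(\xi|\Y)=\sup_jH_\mu(\xi^{-1}\cP_j|\Y)$.

\begin{theorem}[{\bf Thouvenot}]\label{T:thouvenot}
Let $\bX$ be an ergodic system with a factor $\bY$, whose
$\sigma$-algebra is $\Y$. Suppose that $\xi\colon X\to I$ is generating
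and that the functions $\xi\circ T^i$ are conditionally independent
given $\Y$. If $\bB$ is a Bernoulli system of entropy $H_\mu(\xi|\Y)$,
then there is an isomorphism $\bX\to\bB\times\bY$ that is the identity
on $\bY$.
\end{theorem}

See \cite{Th} and \cite{Ki}. For a general state space this is Theorem
2.1 of \cite{Bo}, applied to the extensions $\bX$ and $\bB\times\bY$ of
$\bY$, which both have relative entropy $H_\mu(\xi|\Y)$.

We will also need to assemble isomorphisms of ergodic components. Results
of this kind are standard (compare \cite{Su}), and we include a proof.

\begin{lemma}\label{L:glue}
Let $\bX$ and $\bX'$ be systems given by homeomorphisms of compact metric
spaces. Let $\mu=\int\mu_t\,d\lambda$ and $\mu'=\int\mu'_t\,d\lambda$ be
their disintegrations over invariant measurable maps $p$ and $p'$ into
the same standard space. If $(X,\mu_t,T)$ and $(X',\mu'_t,T')$ are
isomorphic for a.e. $t$, then $\bX$ and $\bX'$ are isomorphic.
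\end{lemma}

\begin{proof}
Fix dense sequences $(u_j)$ in $C(X)$ and $(v_l)$ in $C(X')$. A joining
$\kappa$ comes from an isomorphism exactly when it identifies the two
$L^2$ spaces, that is, when
$$
\sup_j\inf_l\|u_j-v_l\|_{L^2(\kappa)}=
\sup_l\inf_j\|u_j-v_l\|_{L^2(\kappa)}=0 .
$$
So the pairs $(t,\kappa)$ in which $\kappa$ is such a joining of $\mu_t$
and $\mu'_t$ form a Borel set. A Borel relation admits a universally
measurable selection (Jankov--von Neumann; \cite{Ke}, Theorem 18.1), so
we can choose $\kappa_t$ measurably. Put $\kappa=\int\kappa_t\,d\lambda$.
Given $j$ and $\e>0$, let $l(t)$ be the least $l$ with
$\|u_j-v_l\|_{L^2(\kappa_t)}<\e$. Then the function
$x'\mapsto v_{l(p'(x'))}(x')$ is within $\e$ of $u_j$ in $L^2(\kappa)$.
By symmetry, $\kappa$ identifies $L^2(\mu)$ with $L^2(\mu')$.
\end{proof}

\section{Strong stationarity}

\subsection{Definitions.}
On $I^\Z$ let $T$ be the shift and define $(\tau_nx)_i=x_{ni}$ for
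$n\in\N$. A probability measure on $I^\Z$ is \emph{strongly stationary}
if it is invariant under $T$ and every $\tau_n$. It is \emph{extremal}
if it is an extreme point of the convex set of such measures. The same
words are applied to the system $(I^\Z,\mu,T)$ and to its isomorphic
copies.

This agrees with the description in the introduction. Given a unital,
conjugation closed generating algebra $\F$, choose $\xi\colon X\to I$
that determines the same $\sigma$-algebra as $\F$. The map
$x\mapsto(\xi(T^ix))_{i\in\Z}$ is an isomorphism onto a shift. By the
monotone class theorem, the integrals in the introduction are
independent of $n$ for $f_i\in\F$ exactly when the image measure is
invariant under the $\tau_n$.

From now on $\bX=(I^\Z,\mu,T)$ is strongly stationary. The operators
$\tau_nf=f\circ\tau_n$ are isometries of $L^2(\mu)$, and
\begin{equation}\label{E:comm}
\tau_nT^i=T^{in}\tau_n,\qquad \tau_m\tau_n=\tau_{mn}.
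\end{equation}
Let $\J$ be the $\sigma$-algebra of sets that are invariant, up to null
sets, under every $\tau_n$. A \emph{monomial} is a function
$$
F=\prod_{|i|\leq k}T^if_i,\qquad f_i\in L^\infty(\J).
$$
Since the coordinate $x_0$ is $\J$-measurable, the monomials span a
dense subspace of $L^2(\mu)$. By \eqref{E:comm},
\begin{equation}\label{E:monomial}
\tau_nF=\prod_{|i|\leq k}T^{in}f_i .
\end{equation}

\subsection{An ergodic theorem for the $\tau_n$.}
The first lemma does not use strong stationarity.

\begin{lemma}\label{L:stable}
Let $f_{-k},\ldots,f_k$ be bounded functions on any system. For each
$r\in\N$ the limit
$$
A_r=\lim_{N\to\infty}\av\ \prod_{|i|\leq k}T^{irn}f_i
$$
exists in $L^2$, and $\lim_{j\to\infty}\|A_{s\cdot j!}-A_{j!}\|_2=0$ for
every $s\in\N$.
\end{lemma}

\begin{proof}
We may drop the factor $f_0$ and assume that $|f_i|\leq1$. By dominated
convergence we may assume that the system is ergodic. By Theorem
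\ref{T:HK} the limits exist, and we may assume that the $f_i$ are
$\cZ$-measurable. Replacing the $f_i$ by functions $f_i'$ with
$|f_i'|\leq1$ changes $A_r$ by at most $\sum_i\|f_i-f_i'\|_2$ in norm,
whatever $r$ is. So it suffices to treat continuous functions on a
nilsystem $(W,T)$.

Let $R=T^{-k}\times\cdots\times T^k$, a translation of the nilmanifold
$W^{2k+1}$. Then $A_r(z)$ is the average of the continuous function
$\bigotimes_if_i$ along the $R^r$-orbit of $(z,\ldots,z)$. Apply Theorem
\ref{T:nil} (a) and (b) to the closure of the $R$-orbit of this point.
We get $q(z)\in\N$ such that $A_r(z)$ has the same value for all
$r\in q(z)\N$. Thus $A_{s\cdot j!}(z)=A_{j!}(z)$ for $j\geq q(z)$, and
dominated convergence completes the proof.
\end{proof}

\begin{theorem}\label{T:ergodic}
For every $F\in L^2(\mu)$ we have, in $L^2(\mu)$,
$$
\lim_{N\to\infty}\av\tau_nF=\E(F|\J).
$$
\end{theorem}

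\begin{proof}
It suffices to take a monomial $F$. By \eqref{E:monomial} and Lemma
\ref{L:stable} the limit exists and equals $A_1$, and $A_r=\tau_rA_1$.
As $\tau_{j!}$ is an isometry,
$$
\|\tau_sA_1-A_1\|_2=\|A_{s\cdot j!}-A_{j!}\|_2
$$
for all $s$ and $j$. Letting $j\to\infty$ shows that $A_1$ is
$\J$-measurable. Since $\E(\tau_nF|\J)=\E(F|\J)$ for every $n$, we get
$A_1=\E(F|\J)$.
\end{proof}

\section{Reduction to pro-nilsystems}

\subsection{Conditional independence.}\label{SS:Y}
As in proofs of de Finetti's theorem, we keep only the information at
time $0$ that helps to predict the other times. Let $\Y_0\subset\J$ be
the $\sigma$-algebra generated by the functions
\begin{equation}\label{E:dual}
\E\Big(\prod_{0<|i|\leq k}T^if_i\,\Big|\,\J\Big),\qquad
k\in\N,\quad f_i\in L^\infty(\J).
\end{equation}
By linearity and separability, $\Y_0$ is generated up to null sets by a
sequence $D_1,D_2,\ldots$ of such functions with values in $I$. Put
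$y_0=(D_1,D_2,\ldots)$ and $y_i=y_0\circ T^i$. Let $\Y$ be the
$\sigma$-algebra generated by all the $y_i$. Let $\bY$ and $\bY_t$ be
the shifts on $(I^\N)^\Z$ given by the law of $(y_i)_{i\in\Z}$ under
$\mu$ and under $\mu_t$.

\begin{proposition}\label{P:indep}
For $f_{-k},\ldots,f_k\in L^\infty(\J)$ we have
$$
\E\Big(\prod_{|i|\leq k}T^if_i\,\Big|\,\Y\Big)
=\prod_{|i|\leq k}T^i\,\E(f_i|\Y_0).
$$
In particular, the coordinates $x_i$ are conditionally independent given
$\Y$.
\end{proposition}

\begin{proof}
Let $G=\prod_{i\neq0}T^if_i$. Since $\E(G|\J)$ is $\Y_0$-measurable,
\begin{align*}
\int f_0\,G\,d\mu&=\int f_0\,\E(G|\J)\,d\mu\\
&=\int\E(f_0|\Y_0)\,\E(G|\J)\,d\mu=\int\E(f_0|\Y_0)\,G\,d\mu .
\end{align*}
By $T$-invariance, any one $f_i$ in the integral of a monomial can be
replaced in this way by $\E(f_i|\Y_0)$. The result is again a monomial,
so we can replace them all in turn. Do this with $f_ig_i$ in place of
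$f_i$, where $g_i\in L^\infty(\Y_0)$:
$$
\int\prod_iT^if_i\,\prod_iT^ig_i\,d\mu
=\int\prod_iT^i\,\E(f_i|\Y_0)\,\prod_iT^ig_i\,d\mu .
$$
We may enlarge $k$ by inserting functions $f_i=1$, and the products
$\prod_iT^ig_i$ span a dense subspace of $L^2(\Y)$. The result follows.
\end{proof}

\begin{corollary}\label{C:eigen}
Every eigenfunction of $T$ is $\Y$-measurable. In particular
$\I\subset\Y$.
\end{corollary}

\begin{proof}
Let $F=\prod_{|i|\leq k}T^if_i$ be a monomial and put $G=F-\E(F|\Y)$.
Proposition \ref{P:indep}, applied to $\overline F\,T^mF$, gives
$\langle T^mG,G\rangle=0$ for $m>2k$. If $\chi$ is an eigenfunction then
$|\langle T^mG,\chi\rangle|$ does not depend on $m$, so it is $0$ by
Bessel's inequality. Hence $\chi-\E(\chi|\Y)$ is orthogonal to every
monomial.
\end{proof}

Since $\I\subset\Y$ and $\Y$ is countably generated, for each bounded
$f$ the function $\E(f|\Y)$ is also the conditional expectation with
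respect to $\mu_t$, for a.e. $t$.

\subsection{The relative Bernoulli property.}

\begin{theorem}\label{T:split}
For a.e. $t$ we have $\Y=\cZ_t$ up to $\mu_t$-null sets, and $\bX_t$ is
isomorphic to $\bB_t\times\bY_t$, where $\bB_t$ is a Bernoulli system of
entropy $H_{\mu_t}(x_0|\Y)$.
\end{theorem}

\begin{proof}
{\bf Step 1.} By Theorem \ref{T:ergodic}, each $D_l$ is a limit in
$L^2(\mu)$ of averages $\av\prod_{0<|i|\leq k}T^{in}f_i$. By Theorem
\ref{T:HK} applied to $\bX_t$, it is $\cZ_t$-measurable for a.e. $t$.
There are countably many $D_l$, so $\Y\subset\cZ_t$ for a.e. $t$.

{\bf Step 2.} Apply Proposition \ref{P:indep} to a countable dense set
of continuous functions of $x_0$. It follows that for a.e. $t$ the $x_i$
are conditionally independent given $\Y$ under $\mu_t$. Theorem
\ref{T:thouvenot} with $\xi=x_0$ gives $\bX_t\cong\bB_t\times\bY_t$.

{\bf Step 3.} The factor $\cZ_t$ has zero entropy, so it is independent
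of the Bernoulli factor $\bB_t$ (\cite{Fu1}). Let $b$ and $g$ be bounded
functions on $\bB_t$ and $\bY_t$. By Step 1,
$\E_{\mu_t}(bg|\cZ_t)=g\int b\,d\mu_t$, which is $\Y$-measurable. Such
products span a dense subspace of $L^2(\mu_t)$, so $\cZ_t\subset\Y$.
\end{proof}

\subsection{Eigenvalues.}
The next statement is Proposition 3.7 of \cite{Fr}, where it is derived
from the argument of \cite{Je}. Our proof is different.

\begin{theorem}[{\bf Jenvey}]\label{T:spectrum}
A strongly stationary system has no eigenvalue other than $1$.
\end{theorem}

\begin{proof}
Suppose that $T\chi=\zeta\chi$ with $\zeta\neq1$. Dividing by the
invariant function $1+|\chi|$, we may assume that $|\chi|\leq1$. By
Corollary \ref{C:eigen} it suffices to show that $\chi$ is orthogonal to
every $F=\prod_{|i|\leq k}T^ig_i$ with $g_i\in L^\infty(\Y_0)$ and
$|g_i|\leq1$. Put $\chi_r=\tau_r\chi$. Then $T^r\chi_r=\zeta\chi_r$ by
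\eqref{E:comm}, and for every $r$,
$$
\int\overline\chi\,F\,d\mu=\int c_r(t)\,d\lambda(t),\qquad
c_r(t)=\int\overline{\chi_r}\,\prod_iT^{ir}g_i\,d\mu_t .
$$
By dominated convergence it is enough to prove that $c_{j!}(t)\to0$ for
a.e. $t$.

Fix $t$ such that the $g_i$ are $\cZ_t$-measurable and the relations
$T^r\chi_r=\zeta\chi_r$ hold $\mu_t$-a.e. Given $\e>0$, choose a
nilsystem factor $\cN$ of $\bX_t$ with
$\sum_i\|g_i-\E_{\mu_t}(g_i|\cN)\|_{L^1(\mu_t)}<\e$. Then for every $r$,
$$
|c_r(t)|\leq\e+\|\E_{\mu_t}(\chi_r|\cN)\|_{L^1(\mu_t)} .
$$
If the last term is not $0$, then $\zeta$ is an eigenvalue of $T^r$ on
$\cN$, and so it is the $r$-th power of an eigenvalue of $T$ on $\cN$.
These eigenvalues form a finitely generated abelian group, by Theorem
\ref{T:nil} (c). In such a group only the identity is a $j!$-th power
for infinitely many $j$. Hence $|c_{j!}(t)|\leq\e$ for all large $j$.
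\end{proof}

\subsection{The structure of the ergodic components.}
A $T^r$-invariant function is a sum of eigenfunctions whose eigenvalues
are $r$-th roots of unity. By Theorem \ref{T:spectrum} it is therefore
$T$-invariant, and so
\begin{equation}\label{E:total}
\lim_{N\to\infty}\av T^{rn}f=\E(f|\I)\qquad
\text{for all }f\in L^\infty(\mu),\ r\in\N,
\end{equation}
almost everywhere and in $L^2(\mu)$.

\begin{theorem}\label{T:components}
For a.e. $t$ the system $\bY_t$ is a totally ergodic pro-nilsystem, and
$\bX_t$ is isomorphic to $\bB_t\times\bY_t$ with $\bB_t$ Bernoulli.
\end{theorem}

\begin{proof}
Apply \eqref{E:total} to a countable dense set of continuous functions.
For a.e. $t$ their averages along each $T^r$ converge $\mu_t$-a.e. to
constants. So $\bX_t$ is totally ergodic, and so is its factor $\bY_t$.
The rest is Theorem \ref{T:split}.
\end{proof}

\begin{remark}
Theorem \ref{T:jenvey} follows too. If $\bX$ is ergodic, then its
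nilsystem factors are trivial by Theorems \ref{T:spectrum} and
\ref{T:nil} (c), so only the Bernoulli factor remains.
\end{remark}

\section{Extremal strongly stationary systems}

\subsection{Homogeneity.}
In an extremal system, a function of time $0$ has the same mean on
almost all ergodic components:

\begin{lemma}\label{L:homog}
If $\bX$ is extremal and $g\in L^\infty(\J)$, then
$\int g\,d\mu_t=\int g\,d\mu$ for a.e. $t$.
\end{lemma}

\begin{proof}
By \eqref{E:comm} and \eqref{E:total},
$$
\tau_r\E(g|\I)=\lim_{N\to\infty}\av T^{rn}\tau_rg=\E(g|\I).
$$
So $\E(g|\I)$ is invariant under $T$ and every $\tau_r$. If it were not
constant, there would be a set $A$ with these invariances and
$0<\mu(A)<1$. Conditioning on $A$ and on its complement would then write
$\mu$ as a convex combination of two different strongly stationary
measures.
\end{proof}

\subsection{The structure theorem.}

\begin{definition}\label{D:AP}
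Let $\bW=(W,m,R)$ be a totally ergodic pro-nilsystem, and let $\phi$ be
a generating function on $W$ with values in a compact metric space
$\Lambda$. The \emph{associated system} $\AP(\bW,\phi)$ is the shift on
$\Lambda^\Z$ with the measure $\sigma$ determined by
\begin{equation}\label{E:AP}
\int\prod_{|i|\leq k}u_i(z_i)\,d\sigma=
\lim_{N\to\infty}\av\int\prod_{|i|\leq k}u_i(\phi(R^{in}z))\,dm(z)
\end{equation}
for $k\in\N$ and $u_i\in C(\Lambda)$.
\end{definition}

The limit exists by Theorem \ref{T:HK}. The formula extends to bounded
Borel $u_i$, because every coordinate has the law of $\phi$ on both
sides. In the notation of \cite{Fr}, $\sigma$ is the measure $\nu_{av}$,
where $\nu$ is the law of $(\phi\circ R^i)_{i\in\Z}$. The name ``system
associated to the pro-nilmanifold'' used there reflects Ziegler's
formula (\cite{Zi1}), which expresses the limit in \eqref{E:AP} through
Haar measures. We do not need that formula.

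\begin{theorem}\label{T:main}
Let $\bX$ be extremal. Then $\bX$ is isomorphic to $\bB\times\bY$ for a
Bernoulli system $\bB$. Moreover, $\bY$ is strongly stationary, and
$\bY=\AP(\bY_t,\phi)$ for a.e. $t$, where $\phi$ is the coordinate at
time $0$.
\end{theorem}

\begin{proof}
{\bf Step 1.} The system $\bY$ is strongly stationary because $y_0$ is
$\J$-measurable. Let $F=\prod_{|i|\leq k}u_i(y_i)$ with $u_i$
continuous. By Theorem \ref{T:ergodic} and Lemma \ref{L:homog}, for a.e.
$t$,
$$
\lim_{N\to\infty}\av\int\prod_{|i|\leq k}u_i(y_{in})\,d\mu_t
=\int\E(F|\J)\,d\mu_t=\int F\,d\mu .
$$
Letting the $u_i$ run through a countable dense set gives
$\bY=\AP(\bY_t,\phi)$ for a.e. $t$. Here $\bY_t$ is a totally ergodic
pro-nilsystem by Theorem \ref{T:components}.

{\bf Step 2.} For an interval $A\subset I$ put
$p_A=\E(\mathbf{1}_A(x_0)|\Y)$. By Proposition \ref{P:indep} this
function is $\Y_0$-measurable. So
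$h_j=-\sum_{A\in\cP_j}p_A\log p_A$ belongs to $L^\infty(\J)$, and Lemma
\ref{L:homog} shows that for a.e. $t$,
$$
H_{\mu_t}(x_0|\Y)=\sup_j\int h_j\,d\mu_t=\sup_j\int h_j\,d\mu .
$$
Thus one Bernoulli system $\bB$ can serve as $\bB_t$ in Theorem
\ref{T:split} for a.e. $t$.

{\bf Step 3.} Since $\I\subset\Y$, the parameter $t$ is an invariant
measurable function on $\bY$, and hence on $\bB\times\bY$. The
corresponding fibers are the systems $\bB\times\bY_t\cong\bX_t$. Lemma
\ref{L:glue} gives $\bX\cong\bB\times\bY$.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{An example.}
The system $\AP(\bW,\phi)$ is a factor of the system obtained from an
injective function on $W$. So every extremal system is a factor of a
product of the narrower kind discussed in the introduction. We now show
that it need not be isomorphic to one.

\begin{proposition}\label{P:example}
Let $\mu$ be the law of $x_i=\cos^2\pi(\beta+i\alpha)$, $i\in\Z$, where
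$(\alpha,\beta)$ is uniformly distributed on $\T^2$. Then
$\bX=(I^\Z,\mu,T)$ is an extremal strongly stationary system. It is not
isomorphic to any $\bB\times\AP(\bW,\phi)$ with $\bB$ Bernoulli and
$\phi$ injective.
\end{proposition}

\begin{proof}
The maps $T$ and $\tau_n$ lift to the measure preserving maps
$(\alpha,\beta)\mapsto(\alpha,\beta+\alpha)$ and
$(\alpha,\beta)\mapsto(n\alpha,\beta)$, so $\mu$ is strongly stationary.
Suppose that $f\,d\mu$ is a strongly stationary measure with $f$
bounded. Then $\int f\,Uf\,d\mu=\int f^2\,d\mu$ for $U=T,\tau_2$, so
$Uf=f$. The lift of $f$ therefore depends only on $\alpha$ and is
invariant under $\alpha\mapsto2\alpha$. Hence $f$ is constant, and $\mu$
is extremal.

For irrational $\alpha$ the sequence $(x_i)$ determines $(\alpha,\beta)$
up to a common sign. So the ergodic components of $\bX$ are the circle
rotations by $\alpha\in(0,1/2)$, each occurring once. No two of them are
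isomorphic.

Suppose that $\bX\cong\bB\times\AP(\bW,\phi)$ with $\phi$ injective.
Since $\bX$ has zero entropy, $\bB$ is trivial, and so $\bW$ is not. We
may regard the measure $\sigma$ of \eqref{E:AP} as a measure on $W^\Z$.
It is invariant under the reflection $\iota\colon(z_i)\mapsto(z_{-i})$.
Indeed, the reduction in the proof of Lemma \ref{L:stable} leaves us
with continuous functions on a nilsystem, and there the averages over
$n$ and over $-n$ agree by Theorem \ref{T:nil} (a).

As $\iota T=T^{-1}\iota$, the reflection sends each ergodic component to
a component isomorphic to its inverse. A rotation is isomorphic to its
inverse, and distinct components are not isomorphic. So $\iota$ fixes
almost every component, and hence every $T$-invariant function.

By Theorem \ref{T:nil} (c), $\bW$ has an eigenfunction $\psi$ of modulus
$1$ with eigenvalue $\zeta\neq1$. By total ergodicity $\zeta^2\neq1$.
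Put $w=\psi(z_1)\overline{\psi(z_0)}$. Formula \eqref{E:AP} gives
$$
\int\overline w\ Tw\,d\sigma=1,\qquad
\int\overline w\ (w\circ\iota)\,d\sigma
=\lim_{N\to\infty}\av\zeta^{-2n}=0 .
$$
So $w$ is $T$-invariant but not $\iota$-invariant, a contradiction.
\end{proof}

\begin{thebibliography}{HK2}

\bibitem[Bo]{Bo} L. Bowen, Every countably infinite group is almost
Ornstein, in \emph{Dynamical systems and group actions}, Contemp. Math.
{\bf 567}, Amer. Math. Soc., 2012, 67--78.

\bibitem[FM]{FM} M. Fr\k{a}czyk and S. Machado,
$\mathrm{ASL}_n(\Z)$ invariant random subsets of $\Z^n$,
arXiv:2605.16921.

\bibitem[Fr]{Fr} N. Frantzikinakis, The structure of strongly stationary
systems, \emph{J. Anal. Math.} {\bf 93} (2004), 359--388. Our references
are to the version arXiv:math/0403453.

\bibitem[FH]{FH} N. Frantzikinakis and B. Host, The logarithmic Sarnak
conjecture for ergodic weights, \emph{Ann. of Math.} {\bf 187} (2018),
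869--931.

\bibitem[Fu1]{Fu1} H. Furstenberg, Disjointness in ergodic theory,
minimal sets, and a problem in Diophantine approximation, \emph{Math.
Systems Theory} {\bf 1} (1967), 1--49.

\bibitem[Fu2]{Fu2} H. Furstenberg, Ergodic behavior of diagonal measures
and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Anal.
Math.} {\bf 31} (1977), 204--256.

\bibitem[FK]{FK} H. Furstenberg and Y. Katznelson, A density version of
the Hales--Jewett theorem, \emph{J. Anal. Math.} {\bf 57} (1991),
64--119.

\bibitem[HK1]{HK1} B. Host and B. Kra, Nonconventional ergodic averages
and nilmanifolds, \emph{Ann. of Math.} {\bf 161} (2005), 397--488.

\bibitem[HK2]{HK2} B. Host and B. Kra, \emph{Nilpotent structures in
ergodic theory}, Math. Surveys Monogr. {\bf 236}, Amer. Math. Soc., 2018.

\bibitem[Je]{Je} E. Jenvey, Strong stationarity and de Finetti's theorem,
\emph{J. Anal. Math.} {\bf 73} (1997), 1--18.

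\bibitem[Ke]{Ke} A. Kechris, \emph{Classical descriptive set theory},
Grad. Texts in Math. {\bf 156}, Springer, 1995.

\bibitem[Ki]{Ki} J. Kieffer, A simple development of the Thouvenot
relative isomorphism theory, \emph{Ann. Probab.} {\bf 12} (1984),
204--211.

\bibitem[Le]{Le} A. Leibman, Pointwise convergence of ergodic averages
for polynomial sequences of translations on a nilmanifold, \emph{Ergodic
Theory Dynam. Systems} {\bf 25} (2005), 201--213.

\bibitem[Pa]{Pa} W. Parry, Ergodic properties of affine transformations
and flows on nilmanifolds, \emph{Amer. J. Math.} {\bf 91} (1969),
757--771.

\bibitem[Su]{Su} \v{S}. \v{S}ujan, A local structure of stationary
perfectly noiseless codes between stationary non-ergodic sources III:
Relative isomorphism of non-ergodic transformations, \emph{Kybernetika}
{\bf 21} (1985), 134--147.

\bibitem[Th]{Th} J.-P. Thouvenot, Quelques propri\'et\'es des syst\`emes
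dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont
l'un est un sch\'ema de Bernoulli, \emph{Israel J. Math.} {\bf 21}
(1975), 177--207.

\bibitem[Zi1]{Zi1} T. Ziegler, A non-conventional ergodic theorem for a
nilsystem, \emph{Ergodic Theory Dynam. Systems} {\bf 25} (2005),
1357--1370.

\bibitem[Zi2]{Zi2} T. Ziegler, Universal characteristic factors and
Furstenberg averages, \emph{J. Amer. Math. Soc.} {\bf 20} (2007), 53--97.

\end{thebibliography}

\end{document}
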